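# Subexponential Algorithms for $k$-Median and Facility Location

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of assigning clients to $k$ facilities at minimum cost, where every client pays an arbitrary price for its facility and every facility charges an arbitrary function of its load. This contains $k$-Median, discrete $k$-Means, and capacitated and uncapacitated facility location. The fastest exact algorithm known for $k$-Median on $n$ points takes time $O^*(1.89^n)$, and the lower bound that excluded time $2^{o(n)}$ rested on the recently refuted ETH. With $n$ the number of clients and facilities together, we show that (1) the general problem has a randomized $2^{o(n)}$-time algorithm for costs written in binary, (2) it has a deterministic one for costs written in unary, and (3) Ordered $k$-Median with arbitrary non-negative weights has a randomized one, but (4) no algorithm is subexponential in the number of clients alone, or of facilities alone, unless FPT = W[1].

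## 1 Introduction

Let $C$ be a set of *clients* and $F$ a set of *facilities*, and put $n=|C|+|F|$. Serving $c\in C$ from $f\in F$ has a *connection cost* $d(c,f)$. An *assignment* sends each client to one facility. The *load* of a facility is the number of clients sent to it, and the facility is *used* if its load is positive.

The $k$-Median problem asks for an assignment of least total connection cost among those that use at most $k$ facilities. In its clustering form, $C$ and $F$ are two copies of one point set and $d$ is a metric. Squaring the distances gives discrete $k$-Means. In the universal facility location model of Mahdian and Pál [12], a facility $f$ with load $j$ also charges $g_f(j)$. This expresses opening costs, capacities and lower bounds.

Fomin, Golovach, Inamdar, Purohit and Saurabh [7] solved $k$-Median and $k$-Means on $n$ points in time $O^*(1.89^n)$, where $O^*$ hides factors polynomial in the input length. They also showed that time $2^{o(n)}$ is impossible under the Exponential Time Hypothesis (ETH). Two preprints of October 2026 refute that hypothesis [4, 15], so it is again open whether exact clustering needs exponential time.

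A fast algorithm for 3-SAT does not answer this directly. An instance has $\Theta(n^2)$ independent costs, so the natural formula has quadratic size. Moreover, one cluster may contain almost all the points, so the algorithms for covering by sets of bounded size do not apply. Here we show that these problems are nevertheless subexponential.

### Our results

We prove the following.

1. Universal Facility Location with a prescribed number of facilities has a randomized algorithm with running time $O^*(2^{O(n\log\log n/(\log n)^{1/36})})$, for arbitrary costs in binary (Theorem 9).
2. It has a deterministic algorithm with running time $2^{O(n\sqrt{\log\log n}/(\log n)^{1/4})}\cdot W^{O(1)}$, where $W$ bounds the finite costs (Theorem 11).
3. Ordered $k$-Median has a randomized algorithm with running time $O^*(2^{O(n\log\log n/(\log n)^{1/72})})$ (Theorem 13).
4. Metric $k$-Median cannot be solved in time $O^*(2^{o(|F|)})$ or $O^*(2^{o(|C|)})$ unless FPT = W[1] (Theorem 4).

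The first result improves the bound of [7] to $2^{o(n)}$ for every $k$. It needs no triangle inequality, and it also covers the capacitated and lower-bounded variants. The second gives a faster, deterministic approximation scheme whose dependence on $1/\varepsilon$ is polynomial. The third treats an objective that is not a sum of independent charges. The fourth shows that both $C$ and $F$ have to be counted in $n$.

All three algorithms start from one structural fact (Lemma 7). For any connection costs, there are subexponentially many sparse bipartite graphs such that, for *every* choice of loads, one of them contains a cheapest assignment with those loads. The algorithms then call the satisfiability results stated as Propositions 1 and 2. These are recent preprints, which we use without reproving them. Some such ingredient is unavoidable, since by [7] our results imply that the ETH is false.

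### Previous work

Besides their $O^*(1.89^n)$ algorithm, Fomin et al. [7] gave an $O^*(2^{|C|})$ algorithm for the version with separate clients and facilities. The ordered median objective, which includes $k$-Center and $k$-Median, is treated at length by Nickel and Puerto [14].

The refutation of the ETH has already led to several subexponential algorithms. Kundu, Panolan, Saurabh, Xue and Zehavi [11] obtained them for Dominating Set, $d$-Hitting Set and many other problems. Koana, Kumabe and Nederlof [10] handled Hamiltonicity and Set Cover with sets of bounded size, and Ajaykrishnan, Lokshtanov, Saurabh and Xue [1] independently handled directed Hamiltonicity. Gaspers [8] extended the satisfiability algorithm to constraints with values in a ring, which allows integer weights of moderate size. Jabal Ameli, Mohrin, Nederlof and Wang [3] showed how to minimize a linear function with binary weights over a sparse constraint system, and so solved TSP in time $2^{o(n)}$. Hajiaghayi and Mittal [9] treated weighted Steiner Tree. We know of no earlier $2^{o(n)}$ bound for $k$-Median or for facility location in general metrics.

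Sparsifying an optimization problem by *containers* is the method of [1, 10], and our Lemma 7 has the same trade-off as the lemma for tours in [3, Lemma 3.1]. The choice of a maximal set in its proof is a familiar step in work on spread families [2]. What we add is that the method applies to clusters of unbounded size and to arbitrary load costs, once partial solutions are compared by their load vectors. The treatment of ranks in Section 7 is also ours. The reductions of Section 3 use standard binary encodings [6] and follow the pattern of the barriers in [11].

## 2 Definitions and Preliminaries

Logarithms are binary and $[t]=\{1,\dots,t\}$. We identify an assignment with a set $A\subseteq C\times F$ in which every client occurs once, and write $\ell_A(f)$ for the load of $f$. Our two problems are as follows.

> **Universal Facility Location (UFL)**
> **Input:** Costs $d(c,f)$ and $g_f(j)$ in $\mathbb{Z}_{\ge0}\cup\{\infty\}$, for $c\in C$, $f\in F$ and $0\le j\le |C|$, and an integer $k$.
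> **Task:** Among the assignments $A$ that use exactly $k$ facilities, minimize $\sum_{(c,f)\in A}d(c,f)+\sum_{f\in F}g_f(\ell_A(f))$.

> **Ordered $k$-Median**
> **Input:** Costs $d(c,f)\in\mathbb{Z}_{\ge0}$, weights $\lambda_1,\dots,\lambda_{|C|}\in\mathbb{Z}_{\ge0}$, and an integer $k$.
> **Task:** Among the assignments that use at most $k$ facilities, minimize $\sum_i\lambda_i\delta_i$, where $\delta_1\ge\delta_2\ge\cdots$ are the connection costs of the assignment.

Let $W\ge2$ bound the finite costs. The UFL objective has $n$ summands, so we may replace $\infty$ by $nW+1$ and assume that all costs are finite. We also assume that $n$ exceeds a suitable constant, as smaller instances can be solved by brute force. Our randomized algorithms return an optimal solution with probability at least $2/3$. For parameterized complexity we refer to [5].

### Constraint systems

A *3-CSP* consists of Boolean variables and of constraints on at most three variables each. Its *size* is the number of variables plus the number of constraints. If the variables carry weights, the weight of a solution is the total weight of its true variables. We use the following special cases of two known theorems.

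**Proposition 1** ([3, Theorem 1.1]). *Given a 3-CSP of size at most $N$ with non-negative integer weights in binary, a randomized algorithm finds a solution of minimum weight, if one exists, with constant probability in time $O^*(2^{O(N\log\log N/(\log N)^{1/18})})$.*

**Proposition 2** ([8, Theorem 27]). *Let $R$ be a commutative ring. Consider Boolean variables and $R$-valued functions of at most three variables each, with at most $N$ variables and functions in total. The sum, over all truth assignments, of the product of the functions can be computed deterministically with $2^{O(N/\sqrt{\log N})}$ elementary steps and ring operations.*

We also need a textbook circuit.

**Lemma 3.** *For Boolean variables $x_1,\dots,x_p$, one can construct in polynomial time a 3-CSP of size $O(p+1)$, with further variables including $y_0,\dots,y_p$, such that every assignment to the $x_i$ extends to exactly one solution, and in this solution $y_j=1$ if and only if $\sum_i x_i=j$.*

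*Proof.* Add the inputs in binary along a balanced tree. This takes $O(\sum_{h\ge1} hp/2^h)=O(p)$ gates of fan-in two. The sum has $\log p+O(1)$ bits, so a decoder with $O(p)$ gates produces all the $y_j$. Introduce one variable and one constraint for each gate. For $p=0$, force $y_0=1$. ∎

We call this system a *counter* on $x_1,\dots,x_p$, with *outputs* $y_0,\dots,y_p$.

### Some observations

Trying all values of $k$ allows us to ask for at most $k$ facilities, or to drop that condition. Hence UFL contains the following problems.

- $k$-Median and discrete $k$-Means, by taking $g_f\equiv0$.
- Uncapacitated facility location, by letting $g_f(0)=0$ and letting $g_f(j)$ be the opening cost of $f$ for $j\ge1$.
- The variants with capacities or lower bounds, by setting $g_f(j)=\infty$ for each forbidden load $j$. Winner determination for Monroe's voting rule [13] is one such variant.
- The variants with $z\ge1$ outliers, by adding one facility with connection costs $0$ whose load must be $z$, and raising $k$ by one.

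In UFL each client adds one unit to the load. Capacities together with demands in binary would bring in Subset Sum, even if demands can be split. To see this, take one client with demand $T$ and no connection costs, and give facility $i$ capacity and opening cost $a_i$. The optimum is $T$ exactly when some subset of the $a_i$ sums to $T$.

## 3 No subexponential algorithm in the size of one side

This section shows that the running times of our algorithms cannot depend subexponentially on only one of $|C|$ and $|F|$.

**Theorem 4.** *Let $h$ be a computable, non-decreasing and unbounded function, and let $p$ denote either $|F|$ or $|C|$. If $k$-Median on metrics with distances in $\{1,2,3\}$ can be solved in time $O^*(2^{p/h(p)})$, then FPT = W[1].*

*Proof.* We reduce from Multicolored Clique. The input is a graph $G$ with independent color classes $V_1,\dots,V_t$, where $t\ge3$, and we seek a clique with a vertex in each class. After adding isolated vertices, we identify each class with $\{0,1\}^b$, where $1\le b=O(\log|V(G)|)$.

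In both constructions we declare some client–facility pairs to be *near* and give them distance $1$. All other client–facility pairs have distance $3$, and two distinct points on the same side have distance $2$. This is a metric. The optimum equals $|C|$ if and only if some set of at most $k$ facilities contains a near facility for every client.

*Few facilities.* Let $F=[t]\times[b]\times\{0,1\}$ and $k=tb$. For each $(i,j)$, add a client near $(i,j,0)$ and $(i,j,1)$. For each non-adjacent pair $u\in V_i$, $v\in V_{i'}$ with $i\ne i'$, add a client near all $(i,j,1-u_j)$ and all $(i',j,1-v_j)$, for $j\in[b]$.

The clients of the first kind force exactly one facility for each $(i,j)$, and these facilities spell one vertex in each class. The client of a pair $u,v$ has no chosen near facility exactly when both $u$ and $v$ are spelled. Thus the optimum is $|C|$ if and only if $G$ has a multicolored clique.

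*Few clients.* Let $F=E(G)$ and $k=\binom t2$. For each pair of classes, add a client near all edges between them. For all distinct $i,i',i''\in[t]$ and each $j\in[b]$, add a client $(i,i',i'',j)$. It is near the $V_i$–$V_{i'}$ edges whose end in $V_i$ has $j$-th bit $1$, and near the $V_i$–$V_{i''}$ edges whose end in $V_i$ has $j$-th bit $0$.

Exactly one edge must be chosen for each pair of classes. The clients $(i,i',i'',j)$ and $(i,i'',i',j)$ both have a chosen near facility if and only if the two relevant edges agree in the $j$-th bit of their ends in $V_i$. So again the optimum is $|C|$ if and only if $G$ has a multicolored clique.

Both constructions take polynomial time, and the small side has size $p\le2t^3b$. If $h(p)\ge2t^3$, then $2^{p/h(p)}\le2^b$ is polynomial in $|V(G)|$. Otherwise $p$ is bounded by a computable function of $t$. In either case we obtain an FPT algorithm for Multicolored Clique. ∎

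The same proof turns a randomized algorithm with this running time into a randomized FPT algorithm for Multicolored Clique.

## 4 Sparse containers for cheapest assignments

In this section we reduce the number of relevant client–facility pairs from quadratic to almost linear. The idea is that a small part of a cheapest assignment is determined by its clients and its loads. There are therefore few such parts, and one of them can serve as a fingerprint for the whole assignment. The load costs play no role here.

Let $E=C\times F$. A *partial assignment* is a subset of $E$ in which every client occurs at most once. Its *profile* records how often each client and each facility occurs. To break ties, fix a bijection $\iota\colon E\to\{0,\dots,|E|-1\}$ and put
$$d^*(e)=2^{|E|}d(e)+2^{\iota(e)}.$$
Distinct subsets of $E$ have distinct total $d^*$-costs, and $d(A)<d(B)$ implies $d^*(A)<d^*(B)$. A partial assignment is *canonical* if it has the least $d^*$-cost among those with its profile.

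**Lemma 5.** *Every subset of a canonical partial assignment is canonical.*

*Proof.* Let $A$ be canonical and $B\subseteq A$. Suppose that $B'$ has the profile of $B$ and $d^*(B')<d^*(B)$. Since $B'$ has the same clients as $B$, it shares no client with $A\setminus B$. Hence $(A\setminus B)\cup B'$ is a partial assignment with the profile of $A$ and a smaller $d^*$-cost, a contradiction. ∎

**Lemma 6.** *Let $0\le j\le s$ and $1\le s\le n$. There are at most $(2\mathrm{e}n/s)^{2s}$ canonical partial assignments of size $j$, and they can be listed in time $O^*((2\mathrm{e}n/s)^{2s})$.*

*Proof.* Each profile belongs to exactly one canonical partial assignment, which a minimum-cost flow computation finds in polynomial time. A profile of size $j\ge1$ consists of a set of $j$ clients and a multiset of $j$ facilities. The number of such profiles is
$$\binom{|C|}{j}\binom{|F|+j-1}{j}\le\binom{2n}{j}^2\le(2\mathrm{e}n/j)^{2j}\le(2\mathrm{e}n/s)^{2s}.$$
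The case $j=0$ is trivial. ∎

**Lemma 7.** *For every integer $2\le r\le n$, one can compute in time $O^*(2^{O((n/r)\log r)})$ a family $\mathcal H$ of $2^{O((n/r)\log r)}$ subsets of $E$, each of size at most $60rn$, such that every canonical assignment is contained in a member of $\mathcal H$.*

*Proof.* Put $s=\lceil n/r\rceil\le 2n/r$ and $q=30r^2$. Since $(2\mathrm{e}n/s)^2\le(2\mathrm{e}r)^2<q$, Lemma 6 gives fewer than $q^s$ canonical partial assignments of each size $j\le s$. We list them all. If $|C|\le s$, we let $\mathcal H$ consist of those of size $|C|$ and are done. Assume from now on that $|C|>s$.

For $R\subseteq E$, let $M(R)$ be the number of canonical partial assignments of size exactly $s$ that contain $R$. In particular, $M(\emptyset)<q^s$. For each canonical $R$ with $|R|<s$ and $M(R)>0$, we put into $\mathcal H$ the set
$$H(R)=R\cup\{e\in E\setminus R:\ q\cdot M(R\cup\{e\})>M(R)\}.$$
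There are at most $sq^s$ such sets, and each is computed by scanning the list. This gives the bounds on $|\mathcal H|$ and on the running time.

Double counting gives $\sum_{e\notin R}M(R\cup\{e\})=(s-|R|)M(R)$. Therefore
$$|H(R)|\le|R|+q(s-|R|)\le qs\le60rn.$$

Now let $A$ be a canonical assignment. By Lemma 5, all subsets of $A$ are canonical. Since $|A|>s$, it follows that $M(R)\ge1$ for every $R\subseteq A$ with $|R|\le s$. Call such a set $R$ *rare* if $q^{|R|}M(R)\le M(\emptyset)$. The empty set is rare. No set of size $s$ is rare, because $q^s>M(\emptyset)$.

Choose an inclusion-wise maximal rare set $R$. Then $|R|<s$, so $H(R)\in\mathcal H$. For every $e\in A\setminus R$, the set $R\cup\{e\}$ has size at most $s$ and is not rare. Hence
$$q^{|R|+1}M(R\cup\{e\})>M(\emptyset)\ge q^{|R|}M(R),$$
which means that $e\in H(R)$. Thus $A\subseteq H(R)$. ∎

The exponent in Lemma 7 is optimal up to the factor $\log r$.

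**Observation 8.** *For all $r,t\ge1$ there is an instance with $n=8rt$ in which covering all canonical assignments by sets of at most $rn$ pairs takes at least $2^{n/(8r)}$ sets.*

*Proof.* Take $t$ groups, each with $4r$ clients and $4r$ facilities. Connections cost $0$ inside a group and $1$ otherwise. Choosing one facility per group and sending the whole group to it gives $(4r)^t$ canonical assignments.

Let $|H|\le rn$, and let $a_i$ be the number of facilities of group $i$ that $H$ joins to all clients of that group. Then $\sum_i a_i\le rn/(4r)=2rt$. By the AM–GM inequality, $H$ contains $\prod_i a_i\le(2r)^t$ of these assignments. So at least $2^t$ sets are needed. ∎

## 5 Subexponential algorithm for arbitrary costs

We can now prove our main result.

**Theorem 9.** *UFL has a randomized algorithm with running time $O^*(2^{O(n\log\log n/(\log n)^{1/36})})$. In particular, so do $k$-Median, discrete $k$-Means, and capacitated and uncapacitated facility location with unit demands.*

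**Construction.** View a set $H\subseteq E$ as a bipartite graph on $C\cup F$. We discard $H$ if some client is isolated or if $k>|F|$. Otherwise we build a weighted 3-CSP $\Phi_H$ as follows.

- For each $e\in H$ there is a variable $x_e$ of weight $d(e)$.
- For each $v\in C\cup F$ there is a counter on the variables of the edges at $v$, with outputs $y_{v,0},\dots,y_{v,\deg_H(v)}$.
- For each client $c$ we force $y_{c,1}=1$.
- For each facility $f$, the output $y_{f,j}$ has weight $g_f(j)$.
- There is a counter on the variables $y_{f,0}$, for $f\in F$, and we force its output with index $|F|-k$ to be $1$.

All other variables have weight $0$.

**Lemma 10.** *The system $\Phi_H$ has size $O(|H|+n)$. Its solutions correspond bijectively to the assignments $A\subseteq H$ that use exactly $k$ facilities, and the weight of a solution is the cost of the corresponding assignment.*

*Proof.* By Lemma 3, the size is $O(|H|+|F|+\sum_v(\deg_H(v)+1))=O(|H|+n)$, and the set $A=\{e:x_e=1\}$ determines all other variables. The conditions $y_{c,1}=1$ say that $A$ is an assignment. The last counter says that exactly $|F|-k$ facilities are unused. For each facility $f$, the only true output of its counter is $y_{f,\ell_A(f)}$. So the weight is $\sum_{e\in A}d(e)+\sum_f g_f(\ell_A(f))$. ∎

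*Proof of Theorem 9.* Apply Lemma 7 with $r=\lceil(\log n)^{1/36}\rceil$. For each $H\in\mathcal H$, run the algorithm of Proposition 1 on $\Phi_H$ a constant number of times, and check each answer. Return the cheapest assignment found.

To prove correctness, take an optimal assignment and replace it by the canonical assignment $A$ with the same profile. This changes neither the load costs nor the number of used facilities, and it does not increase the connection cost. Hence $A$ is optimal. It lies in some $H\in\mathcal H$, so by Lemma 10 the minimum weight of $\Phi_H$ is the optimum of the instance. With enough repetitions, the runs on this one system succeed with probability at least $2/3$. Every other checked answer is a feasible assignment, so it cannot be cheaper than the optimum.

There are $2^{O((n/r)\log r)}$ systems, each of size $O(rn)$. The total exponent is therefore
$$O\!\left(\frac nr\log r+\frac{rn\log\log n}{(\log n)^{1/18}}\right)=O\!\left(\frac{n\log\log n}{(\log n)^{1/36}}\right).$$
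∎

## 6 Faster deterministic algorithms for bounded costs

Randomness entered Section 5 only through Proposition 1. When the costs are small, we can avoid it by recording weights in the exponents of a polynomial, as in [8].

**Theorem 11.** *UFL has a deterministic algorithm with running time $2^{O(n\sqrt{\log\log n}/(\log n)^{1/4})}\cdot W^{O(1)}$.*

*Proof.* Apply Lemma 7 with $r=\lceil(\log n)^{1/4}\sqrt{\log\log n}\rceil$. Fix $H\in\mathcal H$. Let $N=O(rn)$ be the size of $\Phi_H$, and let $U$ be the sum of its weights. We work in the ring $R=(\mathbb Z/2^{N+1}\mathbb Z)[\xi]/(\xi^{U+1})$, where one operation takes time $(nW)^{O(1)}$.

View each constraint as a function with values in $\{0,1\}$. For each variable $x$ of weight $w$, add the function $x\mapsto\xi^{wx}$. Proposition 2 then computes $\sum_j a_j\xi^j$, where $a_j$ is the number of solutions of weight $j$. Since $a_j\le2^N$, no non-zero coefficient vanishes in $R$. The least $j$ with $a_j\ne0$ is thus the minimum weight. Fixing the variables one by one yields a solution of this weight.

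Correctness follows as in Theorem 9. The exponent is $O((n/r)\log r+rn/\sqrt{\log n})$, which is the claimed bound for our choice of $r$. ∎

**Corollary 12.** *For arbitrary costs in binary and every $0<\varepsilon\le1$, a $(1+\varepsilon)$-approximate solution of UFL can be found deterministically in time $O^*(2^{O(n\sqrt{\log\log n}/(\log n)^{1/4})}\cdot\varepsilon^{-O(1)})$.*

*Proof.* Guess the largest summand $\Lambda$ in the cost of an optimal assignment. It is one of the input numbers. Replace all costs above $\Lambda$ by $\infty$. If $\Lambda=0$, apply Theorem 11 directly. Otherwise put $\mu=\varepsilon\Lambda/n$, replace each finite cost $a$ by $\lceil a/\mu\rceil\le\lceil n/\varepsilon\rceil$, and then apply Theorem 11. The objective has $n$ summands, so the returned assignment has original cost at most $\mathrm{OPT}+n\mu\le(1+\varepsilon)\mathrm{OPT}$. ∎

## 7 Subexponential algorithm for the ordered objective

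In Ordered $k$-Median, the charge for a connection depends on its rank among all chosen connections. Giving every pair a variable for every possible rank would make the system quadratic again. Instead, we sort a container, guess the ranks at regular intervals, and let the system count only between consecutive guesses.

**Theorem 13.** *Ordered $k$-Median has a randomized algorithm with running time $O^*(2^{O(n\log\log n/(\log n)^{1/72})})$.*

*Proof.* We first show that some optimal assignment is canonical. Take an optimal assignment, let $S$ be its set of used facilities, and send every client to its $d^*$-cheapest facility in $S$. Call the result $A$. No connection cost increases, so no $\delta_i$ increases. As the weights $\lambda_i$ are non-negative and $A$ uses only facilities of $S$, the assignment $A$ is optimal. Every assignment with the profile of $A$ also uses only facilities of $S$, and hence has $d^*$-cost at least $d^*(A)$. Thus $A$ is canonical.

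Apply Lemma 7 with $r=\lceil(\log n)^{1/72}\rceil$, and put $b=r^2$. Guess a set $H\in\mathcal H$ that contains $A$, and the number $k'\le k$ of facilities that $A$ uses. Sort $H$ by non-increasing $d$ and cut it into consecutive blocks $B_1,B_2,\dots$ of size $b$, where the last may be shorter. Guess the numbers $a_i=|A\cap B_i|$, considering only sequences with $0\le a_i\le|B_i|$ and $\sum_i a_i=|C|$. Put $p_i=\sum_{i'<i}a_{i'}$.

Start from the system $\Phi_H$ for $k'$ facilities, with all weights set to $0$, and extend it as follows.

- For each $e\in B_i$, add a counter on the variables $x_{e'}$ of those $e'\in B_i$ that come no later than $e$. Call its outputs $u_{e,0},u_{e,1},\dots$.
- For the last pair $e$ of $B_i$, force $u_{e,a_i}=1$.
- For each $e\in B_i$ and each output $u_{e,j}$ with $1\le j\le a_i$, add a variable $z_{e,j}$ of weight $\lambda_{p_i+j}\,d(e)$ and the constraint $z_{e,j}=x_e\wedge u_{e,j}$.

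By Lemmas 3 and 10, the solutions correspond to the assignments in $H$ that use exactly $k'$ facilities and have exactly $a_i$ pairs in each $B_i$. In such a solution, each chosen pair $e\in B_i$ makes exactly one $z_{e,j}$ true, and $p_i+j$ is the rank of $e$ among the chosen pairs. An unchosen pair makes none true. So the weight of the solution is its ordered cost.

For the correct guesses, $A$ is one of the solutions. Hence running the algorithm of Proposition 1 for all guesses, and keeping the best checked answer, gives an optimal assignment with probability at least $2/3$, as in Theorem 9.

The number of guesses is at most $n\cdot|\mathcal H|\cdot(b+1)^{\lceil60rn/b\rceil}=2^{O((n/r)\log r)}$. Each pair of $H$ adds $O(b)$ variables and constraints, so each system has size $O(r^3n)$. The total exponent is
$$O\!\left(\frac nr\log r+\frac{r^3n\log\log n}{(\log n)^{1/18}}\right)=O\!\left(\frac{n\log\log n}{(\log n)^{1/72}}\right).$$
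∎
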